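\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,array}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{A short proof of the classification of Brauer relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartel and Dokchitser determined, for every finite group, the linear relations
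between its permutation representations modulo those that come from proper
subquotients. We give a short proof of their theorem, including the structure
of this quotient and its generators, and we correct two points in the
statement. The difficult case, that of quasi-elementary groups, is reduced to
groups whose abelian normal subgroups are cyclic. There it follows from one
lemma on cyclic normal subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main result}
Let $G$ be a finite group. We write elements of its Burnside ring $B(G)$ as
integer combinations $\sum n_HH$ of subgroups up to conjugacy, with $H$
standing for the $G$-set $G/H$. Such a combination is a \emph{(Brauer)
relation} if the virtual representation $\sum n_H\C[G/H]$ is zero. Relations
can be induced from subgroups and lifted from quotients. A sum of relations
obtained in this way from proper subquotients is \emph{imprimitive}, and any
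other relation is \emph{primitive}. We write $\Rel(G)$ for the group of
relations and $\Prim(G)$ for its quotient by the imprimitive ones.

This way of organising relations goes back to the work of Langlands and
Deligne on monomial representations \cite{Del}. Generators for the relations
of $p$-groups were found by Tornehave and by Bouc \cite{Bouc}, and Bartel and
Dokchitser \cite{BD} computed $\Prim(G)$ for all $G$. The first step of their
argument was later axiomatised by Bartel and Spencer \cite{BS1}. The longest
part, on quasi-elementary groups, is quoted in \cite{BD2,BS2}, and we know of
no other proof of it. Our purpose is to give a short proof of the whole theorem.

The statement needs some notation. A group is \emph{$p$-quasi-elementary} if it
has the form $G=C\rtimes P$, with $P$ a $p$-group and $C$ cyclic of order prime
to $p$. Put $K=C_P(C)$. If $|C|=l_1\cdots l_t$ is a product of distinct primes,
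let $C^j$ be the subgroup of index $l_j$ in $C$, and put $K_j=C_P(C^j)$. The
group $K_j/K$ is cyclic, as it embeds in $\Aut C_{l_j}$. We write $X^\Phi$ for
the image of $X\le P$ in the Frattini quotient $P/\Phi(P)$.

Call $K$ \emph{small} if it is cyclic (possibly trivial), dihedral, generalised
quaternion or semi-dihedral. By \cite[Thm.~5.4.10]{Gor} this is the condition
of \cite{BD} that $K$ be trivial, $D_8$, or of normal $p$-rank one. For small
$K$, let $A_p=K$ if $K$ is cyclic. Otherwise let $A_p$ be a cyclic subgroup of
index $2$ in $K$ that is normal in $G$. (There is a unique cyclic subgroup of
index $2$ unless $K=Q_8$, and then $P$ normalises one of the three.) Put
$\tilde K_j=C_{K_j}(A_p)$.

If $K\ne1$ is small, it has a unique central subgroup $Z$ of order $p$, and $Z$
is central in $G$. Let $\cH_m$ be the set of subgroups of $P$ of largest order
among those not containing $Z$. The graph $\Gamma$ has vertex set $\cH_m$, and
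$H,H'$ are adjacent if
\begin{itemize}
\item[(i)] $\langle H,H'\rangle\ne P$; or
\item[(ii)] $t>1$ and $H\cap\tilde K_j=H'\cap\tilde K_j$ for some $j$; or
\item[(iii)] $H\cap H'$ has index $p$ in both $H$ and $H'$, and
$\langle H,H'\rangle/(H\cap H')$ is a dihedral or a Heisenberg group.
\end{itemize}
Finally, for a cyclic normal subgroup $A$ of a finite group, define a linear
operator on the Burnside ring by
\[
  \partial_AH=\sum_{U\le A}\mu(|U|)\,HU,
\]
where $\mu$ is the M\"obius function.

\begin{thmA}[Bartel--Dokchitser, amended]
Let $G$ be finite and not cyclic. Then $\Prim(G)\ne0$ in the following cases,
and in no others.
\begin{enumerate}
\item $G$ is dihedral, of order $2^n\ge8$.
\item $G$ is the Heisenberg group of order $p^3$, with $p$ odd.
\item $G$ has a normal subgroup $W\cong S^d$ with $S$ simple, the quotient
$Q=G/W$ is quasi-elementary, $Q\to\Out W$ is injective, and either
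\begin{enumerate}
\item $W$ is a minimal normal subgroup (for soluble $G$ this says that
$G\cong\F_l^d\rtimes Q$ with $Q$ acting faithfully and irreducibly); or
\item $G=(C_l\times C_l)\rtimes Q$, where $Q$ is a possibly trivial
$p$-subgroup of $\Aut C_l\times\Aut C_l$ and $p\ne l$.
\end{enumerate}
\item $G=C\rtimes P$ is $p$-quasi-elementary, $|C|=l_1\cdots l_t>1$ is
square-free, $K$ is small, and one of the following holds:
\begin{enumerate}
\item $K=1$, $t>1$ and $K_1^\Phi=\dots=K_t^\Phi\ne1$;
\item $p$ is odd, $K\cong C_p$ is a direct factor of $P$, and
$K_1^\Phi=\dots=K_t^\Phi$ has dimension $2$;
\item $K\ne1$, $K$ is not a direct factor of $P$ of order $p$, and $\Gamma$ has
$r>1$ connected components.
\end{enumerate}
\end{enumerate}
The structure of $\Prim(G)$ and a basis are given by the following table.
\end{thmA}

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{3cm}|%
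>{\raggedright\arraybackslash}p{7.5cm}|}
\hline
Case&$\Prim(G)$&Basis\\\hline
1&$\Z/2\Z$&$\partial_{Z(G)}(H_0-H_1)$, with $H_0,H_1$ non-conjugate
non-central subgroups of order $2$\\\hline
2&$(\Z/p\Z)^p$&$\partial_{Z(G)}(H_0-H_i)$ for $1\le i\le p$, where
$H_0,\dots,H_p$ represent the classes of non-central subgroups of
order~$p$\\\hline
3&(a) $\Z$ if $Q$ is cyclic; $\Z/p\Z$ if $Q$ is non-cyclic and
$p$-quasi-elementary\newline
(b) $\Z$ if $Q=1$; $\Z/p\Z$ otherwise
&$W=C_l$, $Q=C_{p^{k+1}}$: $\partial_W(C_{p^k}-pQ)$\newline
$W=C_l$, $Q=C_{mn}$, with $m,n>1$ and $\alpha m+\beta n=1$:
$\partial_W(\alpha C_n+\beta C_m-Q)$\newline
$W=C_l^d$, $d>1$: $G-Q+\sum_U(UN_Q(U)-WN_Q(U))$, over the subgroups $U\le W$ of
index $l$ up to conjugacy\newline
$W$ non-abelian: any relation in which $G$ has coefficient $1$\\\hline
4a&$\Z/p\Z$&$\partial_C(M-M')$, where $M,M'$ have index $p$ in $P$, $M$
contains every $K_j$ and $M'$ contains none\\\hline
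4b&$(\Z/p\Z)^{p-2}$&$\partial_{CK}(H_1-H_i)$ for $1<i<p$, where
$H_1,\dots,H_{p-1}$ are complements to $K$ in $P$ with distinct
$(H_i\cap K_1)^\Phi$\\\hline
4c&$(\Z/p\Z)^{r-1}$&$\partial_{CZ}(H_1-H_i)$ for $2\le i\le r$, with $H_i$ any
vertex in the $i$th component of $\Gamma$\\\hline
\end{tabular}
\end{center}

\subsection{Overview of the proof}
Two facts about a cyclic normal subgroup $A$ do most of the work
(Lemma~\ref{lem:key}). Restriction to $A$ imposes linear conditions on the
coefficients of any relation. In the other direction, any two subgroups that
have the same intersection with $C_G(A)$ are linked by an explicit relation.

For groups that are not quasi-elementary, Solomon's induction theorem reduces
the problem to a question about quotients, as in \cite{BD}. We answer it by
counting minimal normal subgroups (\S\ref{s:nonqe}).

For quasi-elementary groups we first show that a non-cyclic abelian normal
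subgroup rules out primitive relations, except in $C_p\times C_p$ and the
Heisenberg groups (Proposition~\ref{prop:basic}). The groups that remain have
self-centralising cyclic normal subgroups, so Lemma~\ref{lem:key} gives
generators of $\Prim(G)$. The same lemma, applied in maximal subgroups, shows
which generators are imprimitive. To prove that the others are primitive, we
apply Proposition~\ref{prop:basic} again, this time to the subquotients of $G$.
It forces the image of $\tilde K_j$ in a relevant subquotient to be cyclic,
which gives the edge condition (ii).

\subsection{Remarks}
Theorem A differs from \cite[Theorem A]{BD} in two places; we refer throughout
to the arXiv version. There, case (3b) lists only the direct products
$(C_l\rtimes P_1)\times(C_l\rtimes P_2)$, which omits some groups with
primitive relations. Also, case (4b) is stated there for $p=2$ as well, when
$\Prim(G)$ is in fact zero. See \S\ref{s:ex} for both points. The table agrees
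with that of \cite{BD}.

The argument does not use Berz's theorem on the span of permutation characters
or Herzog's congruence for elements of order $p$, both of which enter the
original proof. It also needs no group cohomology and no separate analysis of
subquotients with kernel $D_8$. The classification for $p$-groups is proved
along the way. Beyond elementary group and character theory, we quote only
Solomon's theorem and the list of $p$-groups with a cyclic subgroup of
index~$p$.

Several ingredients are borrowed, and are reproved here. The explicit
relations, the graph $\Gamma$, Lemma~\ref{lem:cong} and
Proposition~\ref{prop:quot} come from \cite{BD}, the last being modelled on
\cite{Del}. So does the plan of testing primitivity on generators from
subquotients, and Lemma~\ref{lem:key} distils computations in \cite[\S7]{BD}.
Lemma~\ref{lem:coeff} is due to Dokchitser \cite{Dok}. The first half of the
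proof of Proposition~\ref{prop:basic} is a form of \cite[Lemma 6.15]{Bouc}, and
the second half is a Clifford-theoretic argument going back to Roquette
\cite{Roq}. Hambleton, Taylor and Williams \cite{HTW} used the reduction to
quasi-elementary groups with cyclic abelian normal subgroups in $K$- and
$L$-theory, and described these groups. What we add is the use of this
reduction for Brauer relations, and the resulting proofs in \S\ref{s:qe}.

\subsection{Notation}
All groups are finite, and $p,l$ are primes. Dihedral groups have order
$2^n\ge8$. The Heisenberg group is the non-abelian group
$(C_p\times C_p)\rtimes C_p$; for $p=2$ it is $D_8$. The \emph{terms} of
$\Theta\in B(G)$ are the subgroups with non-zero coefficient, and $c(\Theta)$
is the coefficient of $G$. A subgroup is \emph{core-free} if it contains no
non-trivial normal subgroup of $G$.

\section{First properties}

If $\Theta=\sum n_HH$ is a relation and $N\lhd G$, then $\Theta N=\sum n_HHN$
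is a relation lifted from $G/N$, because $\C[G/HN]\cong\C[G/H]^N$. An element
of $B(G)$ is a relation as soon as a non-zero multiple of it is. A relation
whose terms are all cyclic is zero, as one sees by evaluating its character at
a generator of a term of largest order. In particular, cyclic groups have no
non-zero relations.

\begin{lemma}\label{lem:key}
Let $A$ be a cyclic normal subgroup of $G$.
\begin{enumerate}
\item If $\sum n_HH$ is a relation and $Y\le A$, then
$\sum_{H\cap A=Y}n_H/|H|=0$.
\item If $H\cap C_G(A)=H'\cap C_G(A)$, then $\partial_A(|H|\,H-|H'|\,H')$ is a
relation.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that every subgroup of $A$ is normal in $G$.

(1) If $H\cap A=Y$, then as an $A$-set $G/H$ consists of
$[G:HA]=|G||Y|/(|A||H|)$ copies of $A/Y$. The restriction of the relation to
the cyclic group $A$ is zero, and we read off the coefficient of $Y$.

(2) For $U\le A$ put $e_U=|U|^{-1}\sum_{u\in U}u$, and let
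\[
  e=\sum_{U\le A}\mu(|U|)e_U=\prod_{|U|\text{ prime}}(1-e_U).
\]
In any representation of $G$, this central idempotent projects onto the sum of
the eigenspaces of the faithful linear characters of $A$. If $\Lambda\in B(G)$
has character $\chi$, then $\partial_A\Lambda$ has character
$g\mapsto\chi(ge)$. An element $g\notin C_G(A)$ fixes no faithful linear
character of $A$, so $\chi(ge)=0$. If $g\in C_G(A)$, then $ge$ is a combination
of elements $x\in C_G(A)$. The character of $|H|\,H$ at such an $x$ is
$\#\{y\in G: y^{-1}xy\in H\}$. Since $C_G(A)$ is normal, this number depends
only on $H\cap C_G(A)$.
\end{proof}

\begin{example}\label{ex:affine}
Let $G=W\rtimes Q$ with $W=C_l^d$. Then
\[
  \Theta=G-Q+\sum_U\bigl(UN_Q(U)-WN_Q(U)\bigr)
\]
is a relation, where $U$ runs over the subgroups of index $l$ in $W$ up to
conjugacy. Indeed, $\C[G/Q]$ is the space of functions on $W$. It is the direct
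sum of the constants and of the spaces $V_U$ of functions on $W/U$ with sum
zero, for all $U$ of index $l$. The group $G$ permutes the $V_U$. The
stabiliser of $V_U$ is $WN_Q(U)$, and $V_U\oplus\C$ is its permutation
representation on the cosets of $UN_Q(U)$. Inducing to $G$ proves the claim.

Here $c(\Theta)=1-s$, where $s$ is the number of $Q$-stable $U$. For
$G=W=C_p\times C_p$ we get, up to sign, the relation
\begin{equation}\label{eq:cpcp}
  \{1\}-\sum_{|U|=p}U+pG.
\end{equation}
\end{example}

\begin{example}\label{ex:heis}
Let $G$ be a dihedral or Heisenberg $p$-group, with centre $Z$, and let $H$ be
non-central of order $p$. The $p$ non-central subgroups of order $p$ in
$HZ\cong C_p\times C_p$ are conjugate in $G$. So \eqref{eq:cpcp} induces from
$HZ$ to the imprimitive relation
\begin{equation}\label{eq:HZ}
  \{1\}-Z-p(H-HZ).
\end{equation}
Subtracting two of these and dividing by $p$, we see that $H-H'-HZ+H'Z$ is a
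relation for any non-central $H,H'$ of order $p$.
\end{example}

\section{Imprimitivity criteria}

For $\Lambda,\Lambda'\in B(G)$, write $\Lambda\equiv\Lambda'$ if
$\Lambda-\Lambda'$ is an imprimitive relation plus a combination of subgroups
that are not core-free.

\begin{lemma}\label{lem:cong}
A relation $\Theta$ is imprimitive if and only if $\Theta\equiv0$.
\end{lemma}

\begin{proof}
It suffices to show that a relation with no core-free term is imprimitive.
Apply to it the commuting operators $\Lambda\mapsto\Lambda-\Lambda N$, for all
normal subgroups $N\ne1$. Each of them changes a relation by a lifted one, and
their product kills every term.
\end{proof}

Following \cite{HTW}, call a quasi-elementary group \emph{basic} if all its
abelian normal subgroups are cyclic.

\begin{proposition}\label{prop:basic}
Let $G=C\rtimes P$ be $p$-quasi-elementary. If $G$ is not basic, not
$C_p\times C_p$ and not a Heisenberg group, then $\Prim(G)=0$.
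\end{proposition}

\begin{proof}
As $G$ is not basic, it has a normal elementary abelian $p$-subgroup of rank at
least $2$. It acts on this subgroup through the $p$-group $G/C$, so the
subgroup contains $Z<E$, normal in $G$, with $Z$ central of order $p$ and
$E\cong C_p\times C_p$. The centraliser $D=C_G(E)$ has index $1$ or $p$. Fix a
subgroup $Y\ne Z$ of order $p$ in $E$.

Let $H\le G$ with $H\cap E=1$, and put $H_0=H\cap D$. Then $H_0\lhd HE$. The
quotient $HE/H_0$ is $C_p\times C_p$ if $H\le D$, and is a Heisenberg group
otherwise. In particular it is a proper subquotient of $G$. It provides the
relation \eqref{eq:cpcp} in the first case, and $H-H_0Y-HZ+H_0E$ in the second.
In both, $H$ has coefficient $1$ and every other term meets $E$ non-trivially.

So it is enough to consider a relation $\Theta$ all of whose terms meet $E$
non-trivially. If $D=G$, then no term is core-free and Lemma~\ref{lem:cong}
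applies. Otherwise the $p$ subgroups of order $p$ in $E$ other than $Z$ are
conjugate, and $N_G(Y)=D$. Choose the terms not containing $Z$ so that they
meet $E$ in $Y$. They then lie in $D$, and
\[
  \Theta-\Theta Z=\sum_{H\cap E=Y}n_H(H-HZ).
\]
The right-hand side defines a virtual representation $\rho$ of $D$, with
\[
  \sum_{g\in G/D}{}^g\rho=\Res_D\Ind^G\rho=0.
\]
The kernel of each irreducible constituent of ${}^g\rho$ meets $E$ exactly in
${}^gY$. These subgroups are distinct, so there is no cancellation between the
summands, and $\rho=0$. Hence $\Theta-\Theta Z$ is induced from $D$, while
$\Theta Z$ is lifted from $G/Z$.
\end{proof}

\section{Groups that are not quasi-elementary}\label{s:nonqe}

Solomon's induction theorem (\cite{Sol}, or \cite[Thm.~8.10]{Isa}) states that
the trivial representation of $G$ is an integer combination of the $\C[G/H]$
with $H$ quasi-elementary.

\begin{lemma}\label{lem:coeff}
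The group $c(\Rel(G))$ is $0$ if $G$ is cyclic, $p\Z$ if $G$ is non-cyclic and
$p$-quasi-elementary, and $\Z$ if $G$ is not quasi-elementary.
\end{lemma}

\begin{proof}
The first case is clear and the last is Solomon's theorem. Let $G=C\rtimes P$
be non-cyclic. A generator of $C$ has $[G:H]$ fixed points on $G/H$ if
$C\le H$, and none otherwise. This is divisible by $p$ unless $H=G$, so
$p\mid c(\Theta)$ for every relation $\Theta$.

If $P$ is not cyclic, lifting \eqref{eq:cpcp} gives a relation with $c=p$. If
$P$ is cyclic, it acts non-trivially on $C$, and hence on some quotient $C_l$
of $C$. Then $G$ has a quotient $C_l\rtimes Q$ with $Q\ne1$ a $p$-group acting
faithfully. For $M$ of index $p$ in $Q$, Lemma~\ref{lem:key}(2) gives the
relation $\partial_{C_l}(M-pQ)$, which has $c=p$.
\end{proof}

\begin{proposition}\label{prop:quot}
Suppose that $G$ is not quasi-elementary. Then $c$ identifies $\Prim(G)$ with
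$\Z$ if all proper quotients of $G$ are cyclic, and with $\Z/p\Z$ if they are
all $p$-quasi-elementary but not all cyclic. In every other case $\Prim(G)=0$.
\end{proposition}

\begin{proof}
Choose a relation $R$ with $c(R)=1$. The product in $B(G)$ of a relation with
$G/H$ is induced from its restriction to $H$. So for any relation $\Theta$, the
product $R\cdot\Theta$ agrees both with $\Theta$ and with $c(\Theta)R$ modulo
relations induced from proper subgroups. Since $c$ vanishes on such relations
and is preserved by lifting,
\[
  \Prim(G)\cong\Z\Big/\sum_{1\ne N\lhd G}c(\Rel(G/N)).
\]
Now apply Lemma~\ref{lem:coeff}.
\end{proof}

\begin{proposition}\label{prop:structure}
Suppose that $G$ is not quasi-elementary and that all its proper quotients are
$p$-quasi-elementary. Then $G$ is as in case \textup{(3a)} or \textup{(3b)}. In
case \textup{(3a)}, if $W$ is abelian then it has a complement in $G$.
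\end{proposition}

\begin{proof}
Suppose first that $G$ has a unique minimal normal subgroup $W\cong S^d$. If
$W$ is non-abelian, then $C_G(W)$ does not contain $W$, so it is trivial and we
are in case (3a).

Let $W=C_l^d$. We claim that $G=WQ$ for some proper subgroup $Q$. Let $R/W$ be
the cyclic normal $p'$-subgroup of $p$-power index in $G/W$. If $R$ has a Sylow
subgroup $X\ne1$ of order prime to $l$, then $WX\lhd G$, and $G=WN_G(X)$ by the
Frattini argument. Here $N_G(X)\ne G$, as $X$ does not contain $W$. Otherwise
$R$ is an $l$-group. Since $G$ is not quasi-elementary, $l\ne p$ and $R$ is not
cyclic. So $G/\Phi(R)$ is not $p$-quasi-elementary, and $\Phi(R)=1$. By
Maschke's theorem $R$ is a product of minimal normal subgroups of $G$, so
$R=W$, and a Sylow $p$-subgroup serves as $Q$. This proves the claim. Now
$C_Q(W)$ is normal in $G$ and does not contain $W$, so it is trivial. Thus $Q$
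is a complement that acts faithfully, and we are in case (3a).

Suppose next that $N_1\ne N_2$ are minimal normal subgroups. Then $G$ embeds in
$G/N_1\times G/N_2$, so $G=W\rtimes Q$ with $Q$ a $p$-group and $W$ an abelian
$p'$-group generated by two elements. As $W$ is not cyclic,
$W/W^l\cong C_l\times C_l$ for some $l\ne p$. Neither $G/W^l$ nor $G/C_Q(W)$ is
$p$-quasi-elementary, so $W^l=C_Q(W)=1$. Then $C_G(W)=W$, so $W$ contains every
minimal normal subgroup, and $W=N_1\times N_2$. This is case (3b).
\end{proof}

\begin{corollary}\label{cor:nonqe}
Theorem A holds for groups that are not quasi-elementary.
\end{corollary}

\begin{proof}
If $\Prim(G)\ne0$, then $G$ is as in case (3) by the last two propositions.
Conversely, in case (3) we have $C_G(W)\le W$, so every non-trivial normal
subgroup meets $W$ non-trivially.

In case (3a), the proper quotients of $G$ are therefore the quotients of $Q$,
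and Proposition~\ref{prop:quot} gives $\Prim(G)$. It remains to see that the
listed element is a relation with $c=1$. For $W=C_l^d$ with $d>1$, this is
Example~\ref{ex:affine} with $s=0$. For $W=C_l$, the group $Q$ is cyclic and
not of prime power order, and the element is
$\alpha\,\partial_W(C_n-mQ)+\beta\,\partial_W(C_m-nQ)$, a relation by
Lemma~\ref{lem:key}(2).

In case (3b) we have $Q\ne1$. All proper quotients are $p$-quasi-elementary,
and the quotient by one of the two factors $C_l$ is non-abelian. So
$\Prim(G)\cong\Z/p\Z$. In Example~\ref{ex:affine}, $s$ is $2$ or $l+1$, so
$c(\Theta)$ is $-1$ or $-l$, and $\Theta$ is a generator.
\end{proof}

\section{Quasi-elementary groups}\label{s:qe}

Throughout this section $G=C\rtimes P$ is $p$-quasi-elementary. Every subgroup
of $G$ is conjugate to one of the form $C'P'$ with $C'\le C$ and $P'\le P$.

\subsection{The structure of basic groups}

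\begin{lemma}\label{lem:structure}
Let $G$ be basic.
\begin{enumerate}
\item If $C\le D\lhd G$, then there is a cyclic group $A_D\lhd G$ with
$C\le A_D\le D$ and $C_D(A_D)=A_D$.
\item $K$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $A_D$ maximal among the abelian normal subgroups of $G$ between $C$
and $D$. It is cyclic. If $C_D(A_D)/A_D$ were non-trivial, it would contain a
central subgroup of order $p$ of the $p$-group $G/A_D$. Its preimage would be
abelian and normal in $G$, contradicting maximality.

(2) Write $A_G=C\times A_0$. Then $A_0\le K$, and $K/A_0$ acts faithfully on
$A_0$. Suppose that $K\ne A_0$, and take any $A_0<L\le K$ with $[L:A_0]=p$.
Since $G/A_G$ embeds in the abelian group $\Aut A_G$, the subgroup $C\times L$
is normal in $G$, and hence so is $L$.

A non-abelian $p$-group with a cyclic subgroup of index $p$ is dihedral,
generalised quaternion, semi-dihedral or modular, and a modular group has a
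characteristic subgroup $C_p\times C_p$ \cite[Thms.~5.4.3, 5.4.4]{Gor}. So $L$
is of one of the first three types. Thus $p=2$, and $L/A_0$ acts on $A_0$ by
$a\mapsto a^k$ with $k\equiv-1\pmod4$. As $L$ was arbitrary, the kernel of
$K/A_0\to(\Z/4\Z)^\times$ contains no involution. Hence $[K:A_0]=2$ and $K=L$.
\end{proof}

\subsection{Generating relations}

\begin{notation}
Suppose that $K$ is small, and put $A=C\times A_p$. This is a cyclic normal
subgroup with $C_G(A)=A$. A subgroup is core-free if and only if it meets $A$
trivially, because a normal subgroup that meets $A$ trivially centralises it.
Let $\cH$ be the set of core-free subgroups of $P$. Every core-free subgroup of
$G$ is conjugate to a member of $\cH$. If $K\ne1$, then $\cH$ consists of the
subgroups of $P$ not containing $Z$. Put
\[
  \deg\sum n_HH=\sum_{H\text{ core-free}}\frac{n_H}{|H|}.
\]
By Lemma~\ref{lem:key}(1), relations have degree $0$, and so congruent elements
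have the same degree. For $H,H'\in\cH$ with $|H|\le|H'|$, Lemma~\ref{lem:key}(2)
gives a relation
\[
  \Theta(H,H')=\partial_A\Bigl(H-\frac{|H'|}{|H|}H'\Bigr)
  \equiv H-\frac{|H'|}{|H|}H'.
\]
\end{notation}

\begin{lemma}\label{lem:gen}
Let $K$ be small, and fix $H_*\in\cH$ of largest order. Then the relations
$\Theta(H,H_*)$ for $H\in\cH$ generate $\Prim(G)$.
\end{lemma}

\begin{proof}
Modulo these relations, any relation is congruent to a multiple of $H_*$. This
multiple has degree $0$, so it vanishes, and Lemma~\ref{lem:cong} applies.
\end{proof}

\begin{proposition}\label{prop:moves}
Let $G$ be basic, and let $H,H'\in\cH$ with $|H|\le|H'|$. Then
$H\equiv\frac{|H'|}{|H|}H'$ in each of the following cases:
\begin{enumerate}
\item $\langle H,H'\rangle\ne P$;
\item $|H|<|H'|$ and $H'\ne P$;
\item $|C|$ is not square-free;
\item $|C|$ is square-free and $H\cap\tilde K_j=H'\cap\tilde K_j$ for some $j$.
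\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to find a proper subgroup $D$ containing $H$ and $H'$, and a cyclic
$A'\le D$ normal in $G$, such that $H\cap C_D(A')=H'\cap C_D(A')$. For then
$\partial_{A'}(H-\frac{|H'|}{|H|}H')$ is a relation in $D$ by
Lemma~\ref{lem:key}(2), and its summands with $U\ne1$ are not core-free in $G$.

(1) Take $D=CP_0$, with $P_0$ a maximal subgroup of $P$ containing $H$ and
$H'$, and take $A'=A_D$. Both intersections are normal in $G$, so they are
trivial.

(2) Let $P_0$ be a maximal subgroup of $P$ containing $H$, and put
$H''=H'\cap P_0$. Then $|H|\le|H''|$. Apply (1) to $H,H''$ and then to
$H'',H'$.

(3) Let $l^2$ divide $|C|$, and let $C'$ have index $l$ in $C$. Take $D=C'P$
and $A'=C'\times A_p$. The kernel of $\Aut C\to\Aut C'$ is an $l$-group, so
$C_P(A')=C_P(A)=A_p$. This meets $H$ and $H'$ trivially.

(4) Take $D=C^jP$ and $A'=C^j\times A_p$. Then $C_P(A')=\tilde K_j$.
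\end{proof}

\begin{corollary}\label{cor:necessary}
If $C\ne1$ and $\Prim(G)\ne0$, then $G$ is basic, $K$ is small and $|C|$ is
square-free.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:basic}, Lemmas~\ref{lem:structure}(2)
and~\ref{lem:gen}, and Proposition~\ref{prop:moves}(3).
\end{proof}

\subsection{Primitive relations in $p$-groups}

\begin{proposition}\label{prop:pgroups}
The $p$-groups with primitive relations are $C_p\times C_p$, the dihedral
groups and the Heisenberg groups. For these, $\Prim(G)$ is as in the table.
\end{proposition}

\begin{proof}
Let $G$ be any other $p$-group. By Proposition~\ref{prop:basic} we may assume
that it is basic, so $G=K$ is small. If it is cyclic or generalised quaternion,
then $\cH$ contains only the trivial group. If it is semi-dihedral, then $\cH$
consists of the trivial group and one class of subgroups $H$ of order $2$, and
$\{1\}\equiv2H$ by Proposition~\ref{prop:moves}(1). In all cases $\Prim(G)=0$
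by Lemma~\ref{lem:gen}.

If $G=C_p\times C_p$, then all proper subquotients are cyclic. So
$\Prim(G)=\Rel(G)$, and $c$ is injective on this group. By
Lemma~\ref{lem:coeff} it is infinite cyclic, generated by \eqref{eq:cpcp}.

Let $G$ be dihedral or Heisenberg, with centre $Z$. Let $H_0,\dots,H_k$
represent the classes of non-central subgroups of order $p$, so $k=1$ if $p=2$
and $k=p$ otherwise. Up to conjugacy, the $H_i$ and $\{1\}$ are the only
subgroups not containing $Z$. By Lemma~\ref{lem:key}(1), every relation
satisfies
\[
  p\,n_{\{1\}}+\sum_in_{H_i}=0.
\]
So $\Theta\mapsto(n_{H_i}\bmod p)_i$ maps $\Rel(G)$ into the hyperplane of
vectors with sum zero in $\F_p^{k+1}$. It is onto by Example~\ref{ex:heis}.

This map kills relations lifted from proper quotients. A proper subgroup
contains conjugates of at most one $H_i$, so a relation induced from it has at
most one non-zero coordinate, and hence none. Conversely, suppose that $p$
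divides every $n_{H_i}$. Using \eqref{eq:HZ} we can make them all zero. Then
$n_{\{1\}}=0$ too, and the relation is imprimitive by Lemma~\ref{lem:cong}.
\end{proof}

\subsection{The case $K=1$}

\begin{proposition}\label{prop:Ktriv}
Suppose that $|C|>1$ is square-free, $P\ne1$ and $K=1$. If $t=1$, then
$\Prim(G)\cong\Z$. If $t>1$, then $\Prim(G)\cong\Z/p\Z$ in case \textup{(4a)},
and $\Prim(G)=0$ otherwise. The generators are those in the table.
\end{proposition}

\begin{proof}
Here $G$ is basic, $P$ is abelian, $\cH$ consists of all subgroups of $P$, and
$\tilde K_j=K_j$ is cyclic. The letters $M,M'$ will denote subgroups of index
$p$ in $P$. Put $\Theta_M=\Theta(M,P)=\partial_C(M-pP)$. By
Proposition~\ref{prop:moves}(2),
\begin{equation}\label{eq:HM}
  \Theta(H,P)\equiv\frac{|M|}{|H|}\,\Theta_M
  \qquad\text{for every $M$, if }[P:H]\ge p^2.
\end{equation}
So the $\Theta_M$ generate $\Prim(G)$, by Lemma~\ref{lem:gen}.

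If $t=1$, there is only one $M$, and $c(\Theta_M)=p$. All proper quotients of
$G$ are cyclic, so $c$ vanishes on imprimitive relations. Hence $\Theta_M$ has
infinite order in $\Prim(G)$.

Let $t>1$. For each $j$, Proposition~\ref{prop:moves}(4) gives
\[
  \Theta_M\equiv0\ \text{ if }K_j\le M,\qquad
  \Theta_M\equiv\Theta_{M'}\ \text{ if }K_j\not\le M\text{ and }K_j\not\le M'.
\]
As $K_1\cap K_2=1$, some $K_j$ is a proper subgroup of $P$, so some $\Theta_M$
is imprimitive. Applying \eqref{eq:HM} to a subgroup $H$ of index $p^2$, if
there is one, we deduce that $p\Theta_M\equiv0$ for all $M$. Thus $\Prim(G)$
has order $1$ or $p$. It is trivial if some $K_j$ lies in every $M$, or if some
$M$ contains one $K_i$ but not another $K_j$. Since each $K_j^\Phi$ has
dimension at most $1$, one of these two things happens unless we are in case
(4a).

In case (4a), each $M$ contains all of the $K_j$ or none of them, and both
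kinds occur. Let $f(\Theta)\in\F_p$ be the sum of the coefficients in $\Theta$
of those $M$ that contain none. The relation in the table has $f=-1$, so it
remains to show that $f$ kills imprimitive relations. It kills those lifted
from proper quotients, since every $M$ is core-free. The maximal subgroups of
$G$ are the groups $CM$ and the conjugates of the groups $C^jP$.

If $\Theta$ is induced from $CM$, then $|M|\deg\Theta=0$ shows that $p$ divides
the coefficient of $M$, and no other $M'$ occurs. If $\Theta$ is induced from
$D=C^jP$, apply Lemma~\ref{lem:key}(1) in $D$ to the cyclic normal subgroup
$C^j\times K_j$, with $Y$ of index $p$ in $K_j$. This gives
\[
  \sum_{H\le P,\ H\cap K_j=Y}n_H\,\frac{[P:H]}p=0.
\]
All the $H$ here are proper subgroups of $P$, and those of index $p$ are
exactly the $M$ not containing $K_j$. Reducing modulo $p$ gives $f(\Theta)=0$.
\end{proof}

\subsection{The case $K\ne1$}
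Suppose now that $|C|>1$ is square-free and that $K\ne1$ is small. We do not
assume that $G$ is basic. Let $\Gamma$ have $r$ components.

Members of $\cH_m$ that are conjugate in $G$ are conjugate in $P\cong G/C$.
They then lie in a common maximal subgroup of $P$, and so are adjacent. We can
therefore define a linear map
\[
  v\colon B(G)\longrightarrow\F_p^r
\]
by sending the conjugates of $H\in\cH_m$ to the basis vector indexed by the
component of $H$, and all other subgroups to $0$. Let $V$ be the hyperplane of
vectors with sum zero. Relations have degree $0$, so $v$ maps $\Rel(G)$ into
$V$. It maps onto $V$, because of the relations $\Theta(H,H')$ with
$H,H'\in\cH_m$.

If $I\lhd P$ satisfies $P/I\cong C_p\times C_p$ and $Z\not\le I$, let
$\Omega_I$ be the imprimitive relation in $G$ that comes from \eqref{eq:cpcp}
in $P/I$. Let $V_0\le V$ be the span of all the $v(\Omega_I)$.

\begin{theorem}\label{thm:Knontriv}
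The map $v$ induces an isomorphism $\Prim(G)\cong V/V_0$.
\end{theorem}

\begin{proof}
\textbf{Step 1: $v$ maps imprimitive relations into $V_0$.}
By induction on the order, the imprimitive relations are spanned by the
relations $\Theta$ that come from generators of $\Prim(D/I)$, where $D/I$ is a
proper subquotient with $\Prim(D/I)\ne0$. We may choose these generators
freely, and we may assume that $D=C'P'$ with $C'\le C$ and $P'\le P$.

If $P'\ne P$, the vertices of $\Gamma$ contained in $P'$ are pairwise adjacent.
So $v(\Theta)\in V$ has at most one non-zero coordinate, and it vanishes. If
$I\cap A\ne1$, then $\Theta$ has no core-free term, and again $v(\Theta)=0$.
We may thus assume that $D=C'P$ and $I\cap A=1$. Then $I\le P$, and $Z$ maps to
a central subgroup of order $p$ in $D/I$. Moreover $C'\ne C$, since otherwise
$I$ would be normal and core-free in $D=G$.

Suppose that $C'=1$. By Proposition~\ref{prop:pgroups}, either
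$\Theta=\pm\Omega_I$, or $P/I$ is dihedral or Heisenberg and
$\Theta=H-H'-HZ+H'Z$. In the second case $H/I$ and $H'/I$ are non-central of
order $p$ and generate $P/I$. Either neither of $H,H'$ is in $\cH_m$, or both
are and they are adjacent by (iii). So $v(\Theta)=0$.

Suppose that $C'\ne1$. Then $t>1$ and $C'\le C^j$ for some $j$. The group $D/I$
is basic by Corollary~\ref{cor:necessary}. By Lemma~\ref{lem:gen} we may take
$\Theta$ to come from
\[
  \partial_{A'}(H/I-m\,H'/I),\qquad m=|H'|/|H|,
\]
where $A'$ is a self-centralising cyclic normal subgroup of $D/I$, and
$H/I,H'/I\le P/I$ are core-free in $D/I$. In particular $H,H'\in\cH$. The
subgroups of prime order in $A'$ are the images of those in $C'Z$, so the other
terms of $\Theta$ meet $A$ non-trivially. Hence $v(\Theta)=v(H)-m\,v(H')$.

If $m>1$, then $H\notin\cH_m$ and $p\mid m$, so $v(\Theta)=0$. Let $m=1$. The
group $\tilde K_j$ is abelian, because $A_p$ is central in it and
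$\tilde K_j/A_p$ embeds in the cyclic group $K_j/K$. It is normal in $P$ and
centralises $C'$, so it is normal in $D$. Its image in the basic group $D/I$ is
therefore cyclic and normal, and so meets the core-free subgroups $H/I$ and
$H'/I$ trivially. Thus
\[
  H\cap\tilde K_j=I\cap\tilde K_j=H'\cap\tilde K_j.
\]
If $H$ and $H'$ are in $\cH_m$, they are adjacent by (ii). So $v(\Theta)=0$
once more.

\textbf{Step 2: the surjection $\Prim(G)\to V/V_0$ is injective.}
If $G$ is not basic, then $\Prim(G)=0$ and there is nothing to prove. Let $G$
be basic. As the $\Omega_I$ are imprimitive, it suffices to show that a
relation $\Theta$ with $v(\Theta)=0$ is imprimitive.

Adjacent vertices $H,H'$ satisfy $H\equiv H'$. For edges of types (i) and (ii)
this is Proposition~\ref{prop:moves}. For an edge of type (iii) we may assume
that $\langle H,H'\rangle=P$. Then $Z$ maps onto the centre of $P/(H\cap H')$,
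and Example~\ref{ex:heis} gives the relation $H-H'-HZ+H'Z$ in $P$.

Fix $H_*\in\cH_m$. By Proposition~\ref{prop:moves}(2), every member of
$\cH\setminus\cH_m$ is congruent to a multiple of $H_*$. Also $pH\equiv pH_*$
for every $H\in\cH_m$: if $H_*\ne1$, both are congruent to a subgroup of index
$p$ in $H_*$, and otherwise $H=H_*$. So $v(\Theta)=0$ implies that $\Theta$ is
congruent to a multiple of $H_*$. This multiple has degree $0$, so
$\Theta\equiv0$.
\end{proof}

\begin{corollary}\label{cor:Knontriv}
Under these hypotheses, $\Prim(G)\ne0$ exactly in cases \textup{(4b)} and
\textup{(4c)}, and it is then as in the table.
\end{corollary}

\begin{proof}
If some $\Omega_I$ exists, then $Z$ is a direct factor of $P$, and hence of
$K$. As $K$ has cyclic centre, this forces $K=Z$. So unless $K$ is a direct
factor of order $p$, we have $V_0=0$ and $\Prim(G)\cong V$. Since
$\partial_A=\partial_{CZ}$, this settles case (4c).

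Let $K=Z$ be a direct factor. Then $P$ is abelian, $\tilde K_j=K_j$, and
$\cH_m$ is the set of complements to $Z$. Identify a complement $H$ with the
projection $\lambda_H\colon P\to Z$ that has kernel $H$. Then $\cH_m$ becomes
the affine space of linear maps $P/\Phi(P)\to Z$ that are the identity on $Z$.
Only (ii) can join distinct vertices, and $H\cap K_j=H'\cap K_j$ means that
$\lambda_H-\lambda_{H'}$ vanishes on $K_j^\Phi$. (If $t=1$, then $K_1=P$ and
this forces $H=H'$.) The annihilators of the $K_j^\Phi$ span the annihilator of
$L=\bigcap_jK_j^\Phi$. So $H$ and $H'$ lie in the same component if and only if
$\lambda_H$ and $\lambda_{H'}$ agree on $L$.

Each $K_j^\Phi$ contains the line $Z^\Phi$ and has dimension at most $2$. If
$L=Z^\Phi$, then $\Gamma$ is connected and $\Prim(G)=0$. Otherwise all the
$K_j^\Phi$ are equal to the plane $L$. There are then $p$ components, indexed
by the lines $(H\cap K_1)^\Phi\ne Z^\Phi$ in $L$. The vertices that occur in
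$\Omega_I$ form an affine line in $\cH_m$, which either lies in one component
or meets each component once. The second possibility occurs for $I=H\cap H'$
with $H,H'$ in different components. Hence $V_0$ is spanned by $(1,\dots,1)$.
So $V/V_0$ has dimension $p-2$, and the relations in the table map to a basis.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Corollary~\ref{cor:nonqe} we may assume that $G=C\rtimes P$ is
quasi-elementary. Proposition~\ref{prop:pgroups} covers $C=1$.
Corollary~\ref{cor:necessary}, Proposition~\ref{prop:Ktriv} and
Corollary~\ref{cor:Knontriv} cover $C\ne1$. It only remains to check that case
(3) contains no non-cyclic quasi-elementary groups other than $C_l\times C_l$
and those with $K=1$ and $t=1$.

In case (3b), the Sylow $l$-subgroup is not cyclic, so $G$ would have to be
$l$-quasi-elementary. Then $Q$ is normal and centralises $W$, so $Q=1$. In case
(3a), $G$ is supersoluble, so $W=C_l$. As $C_G(W)=W\ne G$, the group $W$ is not
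central, so $W\le C$. Hence $C\times K\le C_G(W)=W$.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}
Let $G=(C_3\times C_3)\rtimes C_2$, with $C_2$ acting by inversion. It has four
classes of subgroups $H_1,\dots,H_4$ isomorphic to $S_3$, and
Example~\ref{ex:affine} gives the relation
\[
  H_1+H_2+H_3+H_4-C_2-3G.
\]
The proper quotients of $G$ are $S_3$, $C_2$ and $1$, so the coefficient of $G$
in an imprimitive relation is even. This relation is therefore primitive.
However, $G$ is not quasi-elementary, has no self-centralising minimal normal
subgroup, and is not isomorphic to $S_3\times C_3$. So it is missing from the
list in \cite[Theorem A]{BD}. The proof of \cite[Theorem 6.1]{BD} shows that
$Q$ embeds in $\F_l^\times\times\F_l^\times$, but $Q$ need not be a product of
subgroups of the two factors.
\end{example}

\begin{example}
The group $G=C_2\times S_3$ satisfies every condition of case (4b) except that
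$p=2$. The graph $\Gamma$ consists of two isolated vertices, and the relation
induced from $P=C_2\times C_2$ maps to $(1,1)$. So $V_0=V$ and $\Prim(G)=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BD} A. Bartel, T. Dokchitser, Brauer relations in finite groups,
J. Eur. Math. Soc. 17 (2015), 2473--2512; arXiv:1103.2047.

\bibitem{BD2} A. Bartel, T. Dokchitser, Brauer relations in finite groups II:
quasi-elementary groups of order $p^aq$, J. Group Theory 17 (2014), 381--393.

\bibitem{BS1} A. Bartel, M. Spencer, A note on Green functors with inflation,
arXiv:1604.07608.

\bibitem{BS2} A. Bartel, M. Spencer, Relations between permutation
representations in positive characteristic, arXiv:1709.10031.

\bibitem{Bouc} S. Bouc, The Dade group of a $p$-group, Invent. Math. 164
(2006), 189--231.

\bibitem{Del} P. Deligne, Les constantes des \'equations fonctionnelles des
fonctions $L$, in: Modular functions of one variable II, Lecture Notes in Math.
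349, Springer, 1973, 501--597.

\bibitem{Dok} T. Dokchitser, Solomon's induction in quasi-elementary groups,
arXiv:1006.5752.

\bibitem{Gor} D. Gorenstein, Finite groups, Harper \& Row, 1968.

\bibitem{HTW} I. Hambleton, L. Taylor, B. Williams, Detection theorems for
$K$-theory and $L$-theory, J. Pure Appl. Algebra 63 (1990), 247--299.

\bibitem{Isa} I. M. Isaacs, Character theory of finite groups, Academic Press,
1976.

\bibitem{Roq} P. Roquette, Realisierung von Darstellungen endlicher nilpotenter
Gruppen, Arch. Math. 9 (1958), 241--250.

\bibitem{Sol} L. Solomon, The representation of finite groups in algebraic
number fields, J. Math. Soc. Japan 13 (1961), 144--164.

\end{thebibliography}

\end{document}
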